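\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\aut}{{\rm Aut}(\p)}
\newcommand{\half}{\tfrac12}
\def\acts{\curvearrowright}

\begin{document}

\title[Reflections, parity, and the generic involution]{Reflections, parity, and the generic involution of the pre-pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwiatkowska's theorem that the involutions of the pre-pseudo-arc contain a comeager conjugacy class. This class is a dense $G_\delta$, and it is the class of the projective Fra\"{i}ss\'{e} limit of reflections of finite linear graphs.
\end{abstract}

\maketitle

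\section{Introduction}

\subsection{The pseudo-arc}

Up to homeomorphism, there is exactly one nondegenerate continuum that is both chainable and hereditarily indecomposable \cite{B}. It is called the {\em pseudo-arc}. Irwin and Solecki \cite{IS} obtained it as a quotient of a compact zero-dimensional graph $\p$, the {\em pre-pseudo-arc}. This note is about the involutions of $\p$. We begin with what we need from \cite{IS}.

\subsection{Projective Fra\"{i}ss\'{e} theory}

We use two languages, $\{r\}$ and $\{r,s\}$, where $r$ is a binary relation symbol and $s$ is a unary function symbol. A {\em structure} is a nonempty compact metrizable zero-dimensional space $X$ with a closed relation $r^X$ and, in the second language, a continuous map $s^X\colon X\to X$. An {\em epimorphism} $X\to Y$ is a continuous surjection that maps $r^X$ onto $r^Y$ and, in the second language, commutes with $s$. Isomorphisms are the bijective epimorphisms. We write composition as juxtaposition.

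A countable family $\f$ of finite structures is a {\em projective Fra\"{i}ss\'{e} family} if it has the following two properties.
\begin{itemize}
\item[(JPP)] Any two members of $\f$ are epimorphic images of a single member.
\item[(AP)] Given epimorphisms $\beta\colon B\to A$ and $\gamma\colon C\to A$ in $\f$, there are epimorphisms $u\colon W\to B$ and $v\colon W\to C$ in $\f$ with $\beta u=\gamma v$.
\end{itemize}
A structure $X$ is a {\em projective Fra\"{i}ss\'{e} limit}, or simply a {\em limit}, of $\f$ if it satisfies the following.
\begin{itemize}
\item[(L1)] Every member of $\f$ is an epimorphic image of $X$.
\item[(L2)] Every continuous map from $X$ to a finite discrete space factors through an epimorphism onto a member of $\f$.
\item[(L3)] If $\phi,\psi\colon X\to A$ are epimorphisms and $A\in\f$, then $\phi=\psi h$ for some automorphism $h$ of $X$.
\end{itemize}

\begin{theorem}[Theorem 2.4 in \cite{IS}]\label{limit}
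Every projective Fra\"{i}ss\'{e} family has a limit, which is unique up to isomorphism.
\end{theorem}

By taking products, we may apply (L2) to finitely many maps at once. In particular, (L2) gives epimorphisms with arbitrarily small fibers. Also, if $\phi$ and $\psi$ are epimorphisms onto finite structures and $\phi=\alpha\psi$, then $\alpha$ is an epimorphism. We use these remarks freely. The next fact is standard; Appendix~\ref{app} recalls its proof.

\begin{proposition}\label{ext}
A structure $X$ is a limit of a projective Fra\"{i}ss\'{e} family $\f$ if and only if it satisfies {\rm (L2)} and the following condition.
\begin{itemize}
\item[(E)] Given $A,B\in\f$ and epimorphisms $\phi\colon X\to A$ and $\beta\colon B\to A$, there is an epimorphism $\psi\colon X\to B$ with $\beta\psi=\phi$.
\end{itemize}
\end{proposition}

\subsection{The pseudo-arc as a projective Fra\"{i}ss\'{e} limit}

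By a {\em linear graph} we mean a set $\{a,a+1,\ldots,a+n\}\subseteq\half\mathbb{Z}$ in which $r(x,y)$ holds when $|x-y|\leq 1$. We then call $x$ and $y$ {\em adjacent}. An {\em edge} is an unordered pair of distinct adjacent vertices, and the {\em ends} of the graph are $a$ and $a+n$. The epimorphisms between linear graphs are the surjections that preserve adjacency. Let $\g$ be the family of all linear graphs.

\begin{theorem}[Theorem 3.1 in \cite{IS}]\label{paths}
Linear graphs satisfy {\rm (JPP)} and {\rm (AP)}.
\end{theorem}

The structure $\p$ is defined as the limit of $\g$. The quotient $\p/r^{\p}$ is the pseudo-arc \cite[Theorem 4.2]{IS}.

\subsection{Results}

Give the automorphism group $\aut$ the topology of uniform convergence, and let it act by conjugation on
\[
I(\p)=\{f\in\aut\colon f^2={\rm id}\}.
\]
Our aim is a short proof of the following result.

\begin{theorem}[Kwiatkowska, \cite{K}]\label{main}
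Some orbit of $\aut\acts I(\p)$ is comeager in $I(\p)$.
\end{theorem}

This is the main theorem of the corrected version \cite{K} of Kwiatkowska's paper, where its formulation is credited to Tsankov. We know of no proof other than the one given there. Later work of Bice and Malicki \cite{BM} and of Po\'{o}r and Solecki \cite{PS} produces dense conjugacy orbits for the homeomorphism group of the pseudo-arc.

The proof in \cite{K} characterizes the relations that involutions induce on finite quotients of $\p$, and adapts to them the criteria of Kechris and Rosendal \cite{KR} for dense and comeager orbits. Its main step is to amalgamate reflections of linear graphs of even size. That step cuts two epimorphisms into blocks of constant sign, treats pairs of blocks by Steinhaus' chessboard theorem, and joins the resulting pieces along paths in two auxiliary graphs.

We keep the family of reflections from \cite{K} and change two things. First, we prove its amalgamation property by one count modulo $2$, with no blocks and no chessboard theorem. Second, we take the limit of this family and check directly that it is an involution of $\p$ whose orbit is a dense $G_\delta$. Neither the family of induced relations nor the criteria of \cite{KR} are then needed. Theorems \ref{limit} and \ref{paths} are the only results that we use without proof.

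Several of the underlying ideas are borrowed. Lemma \ref{mirror} merges two constructions from Section 2 of \cite{K}, one of which is due to Solecki. Amalgamating by a walk in the fiber product is the method of \cite{K} and of Solecki's proof of Theorem~\ref{paths} sketched there. Parity arguments in this fiber product are classical for the mountain climbing problem; see \cite{GPY}. Obtaining a generic object from a Fra\"{i}ss\'{e} limit is also a familiar method; compare \cite{KR}.

Section \ref{sdense} gives a sufficient condition for an orbit to be dense, and Section~\ref{scomeager} proves Theorem \ref{main}.

\section{Dense orbits in $\aut\acts I(\p)$}\label{sdense}

For $n\geq 1$, consider the linear graph
\[
D_n=\{\pm\half,\pm\tfrac32,\ldots,\pm(n-\half)\}.
\]
Let $\dd$ be the family of these graphs, each equipped with the reflection $s(x)=-x$. Thus the epimorphisms in $\dd$ are the {\em odd} epimorphisms of graphs, those with $\beta(-x)=-\beta(x)$. For $f\in I(\p)$ and $D\in\dd$, an epimorphism $(\p,f)\to D$ is an epimorphism of graphs $\phi\colon\p\to D$ with $\phi f=-\phi$. Unless we indicate otherwise, epimorphisms in this section and the next are epimorphisms of graphs.

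\begin{proposition}\label{dense}
If $\tau\in I(\p)$ and $(\p,\tau)$ satisfies {\rm (L1)} for $\dd$, then the orbit of $\tau$ is dense in $I(\p)$.
\end{proposition}

The proof uses a lemma that will serve again in Section \ref{scomeager}.

\begin{lemma}\label{mirror}
Let $u,v\colon W\to B$ be epimorphisms in $\g$. There are $D\in\dd$ and an epimorphism $\delta\colon D\to B$ such that, for every positive $d\in D$, the pair $(\delta(d),\delta(-d))$ equals $(u(w),v(w))$ for some $w\in W$.
\end{lemma}

\begin{proof}
The difference $u-v$ is nonpositive where $u$ is least and nonnegative where $u$ is greatest, and it changes by at most $2$ along an edge. Hence $|u(w_1)-v(w_1)|\leq 1$ for some $w_1\in W$. Take a walk $w_1,\ldots,w_n$ that visits all of $W$, and define $\delta$ on $D=D_n$ by $\delta(i-\half)=u(w_i)$ and $\delta(\half-i)=v(w_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
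Let $f\in I(\p)$. The sets $\{g\in I(\p)\colon\theta g=\theta f\}$, where $\theta$ is a continuous map from $\p$ to a finite discrete space, form a neighborhood basis at $f$. Fix such a $\theta$.

By (L2), both $\theta$ and $\theta f$ factor through an epimorphism $\phi\colon\p\to B$ with $B\in\g$. By (L2) again, $\phi=u\chi$ and $\phi f=v\chi$ for some $W\in\g$ and epimorphisms $\chi\colon\p\to W$ and $u,v\colon W\to B$. Let $\delta\colon D\to B$ be given by Lemma \ref{mirror}. Then for each $d\in D$ there is $x\in\p$ with
\[
(\delta(d),\delta(-d))=(\phi(x),\phi f(x)).
\]
For $d>0$ this is the conclusion of the lemma. Since $f^2={\rm id}$, if $x$ works for $d$ then $f(x)$ works for $-d$.

Choose an epimorphism $\psi\colon(\p,\tau)\to D$. By (L3), $\phi=\delta\psi h$ for some $h\in\aut$. Put $g=h^{-1}\tau h$. Given $y\in\p$, let $d=\psi h(y)$ and take $x$ as above. Then
\[
\phi(y)=\delta(d)=\phi(x)\quad\text{and}\quad \phi g(y)=\delta(-d)=\phi f(x).
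\]
As $\theta$ and $\theta f$ factor through $\phi$, we get $\theta g(y)=\theta f(x)=\theta f(y)$. So $\theta g=\theta f$.
\end{proof}

\section{The comeager orbit in $\aut\acts I(\p)$}\label{scomeager}

We prove Theorem \ref{main} in the following form.

\begin{theorem}\label{precise}
There is $\tau\in I(\p)$ such that $(\p,\tau)$ is a limit of $\dd$. The orbit of $\tau$ is a dense $G_\delta$ subset of $I(\p)$.
\end{theorem}

It rests on two propositions.

\begin{proposition}\label{ap}
The family $\dd$ satisfies {\rm (JPP)} and {\rm (AP)}.
\end{proposition}

\begin{proposition}\label{reduct}
If $(Q,\tau)$ is a limit of $\dd$, then the graph $Q$ is isomorphic to $\p$, and $\tau$ is an automorphism of $Q$ with $\tau^2={\rm id}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{precise}]
The two propositions and Theorem \ref{limit} provide $\tau$. Its orbit is dense by Proposition \ref{dense}.

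An involution $f$ is conjugate to $\tau$ exactly when $(\p,f)$ is isomorphic to $(\p,\tau)$. By Theorem \ref{limit} and Proposition \ref{ext}, this happens exactly when $(\p,f)$ satisfies (L2) and (E) for $\dd$. Let $\phi$ and $\psi$ range over the epimorphisms from $\p$ onto graphs in $\dd$, and consider the clopen sets
\[
[\phi]=\{f\in I(\p)\colon\phi f=-\phi\}.
\]
Condition (L2) says that, for each continuous $\theta\colon\p\to\{1,\ldots,n\}$,
\[
f\in\bigcup\{[\phi]\colon\theta\text{ factors through }\phi\}.
\]
Condition (E) says that, for each $\phi\colon\p\to A$ and each odd epimorphism $\beta\colon B\to A$,
\[
f\in(I(\p)\setminus[\phi])\cup\bigcup\{[\psi]\colon\beta\psi=\phi\}.
\]
Each of these sets is open. There are countably many of them, since $\p$ has countably many clopen subsets. Hence the orbit is a $G_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduct}]
There are epimorphisms from $(Q,\tau)$ onto members of $\dd$ with arbitrarily small fibers. They separate points and, since $r^Q$ is closed, two points are adjacent if and only if all their images are. As every reflection is an involutive automorphism, so is $\tau$.

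The graph $Q$ clearly satisfies (L2) for $\g$. By Proposition \ref{ext} and Theorem~\ref{limit}, it remains to check (E) for $\g$. Let $\phi\colon Q\to A$ and $\beta\colon B\to A$ be epimorphisms with $A,B\in\g$.

Suppose first that $A\in\dd$ and $\phi\tau=-\phi$. Theorem \ref{paths}, applied to $\beta$ and $-\beta$, gives epimorphisms $u,v\colon W\to B$ with $\beta u=-\beta v$. For $\delta\colon D\to B$ as in Lemma~\ref{mirror}, the epimorphism $\beta\delta$ is odd. So (E) for $\dd$ gives an epimorphism $\psi\colon (Q,\tau)\to D$ with $\beta(\delta\psi)=\phi$, as needed.

In general, use (L2) to write $\phi=\alpha\phi'$, where $\phi'\colon(Q,\tau)\to A'$ is an epimorphism and $A'\in\dd$. Theorem \ref{paths} gives epimorphisms $\beta'\colon B'\to A'$ and $\alpha'\colon B'\to B$ with $\alpha\beta'=\beta\alpha'$. By the first case, $\phi'=\beta'\psi'$ for some epimorphism $\psi'\colon Q\to B'$. Then $\beta(\alpha'\psi')=\phi$.
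\end{proof}

\begin{proof}[Proof of Proposition \ref{ap}]
Each $D_n$ maps onto $D_1$ by the odd epimorphism $x\mapsto\half\operatorname{sgn}x$, so (JPP) follows from (AP).

Let $\beta\colon B\to A$ and $\gamma\colon C\to A$ be odd epimorphisms between members of $\dd$. Consider the fiber product
\[
F=\{(b,c)\in B\times C\colon\beta(b)=\gamma(c)\},
\]
in which two pairs are adjacent if they are adjacent in each coordinate. The vertices $\beta(\half)$ and $\beta(-\half)=-\beta(\half)$ are adjacent, so $\beta(\half)=\pm\half$. Likewise $\gamma(\half)=\pm\half$. Hence exactly one of the two points $(\pm\half,\half)$ lies in $F$. Call it $p$, and let $K$ be its connected component in $F$. Since $F=-F$ and $p$ is adjacent to $-p$, we have $K=-K$.

\medskip
\noindent{\bf Claim.} The component $K$ projects onto $B$ and onto $C$.
\medskip

Granting the claim, take a walk $p=p_1,\ldots,p_n$ in $K$ that visits all of $K$. Map $D_n$ onto $K$ by $\pm(i-\half)\mapsto\pm p_i$. The two coordinates of this map are odd epimorphisms $u\colon D_n\to B$ and $v\colon D_n\to C$ with $\beta u=\gamma v$, which proves (AP).

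\medskip
\noindent{\em Proof of the Claim.}
The roles of $B$ and $C$ are interchangeable, so we treat only $C$. Choose $b_0>0$ such that $\beta(b_0)$ is an end of $A$. Replacing $B$ by $B\cap[-b_0,b_0]$ can only make $K$ smaller. We may therefore assume that $\beta$ sends the ends of $B$ to ends of $A$.

For $c\in C$ put $K_c=\{b\colon(b,c)\in K\}$. Call an edge $\{c,c'\}$ of $C$ {\em flat} if $\gamma(c)=\gamma(c')$, and {\em steep} otherwise. If it is flat, then $K_c=K_{c'}$. For a steep edge $e=\{c,c'\}$, let $N(e)$ be the number of edges of $K$ that project onto $e$. Since $K$ is a component of $F$, for either choice of the endpoint $c$ we have
\begin{equation}\label{count}
N(e)=\#\{(b,b')\in K_c\times B\colon |b-b'|=1\text{ and }\beta(b')=\gamma(c')\}.
\end{equation}
We show that $N(e)$ is always odd.

The central edge $e_0=\{-\half,\half\}$ is steep, and negation is an involution on the edges of $K$ that project onto $e_0$. An edge fixed by it has the form $\{(b,\half),(-b,-\half)\}$, which forces $b=\pm\half$. So $\{p,-p\}$ is the only fixed edge, and $N(e_0)$ is odd.

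Now let $e$ and $e'$ be steep edges with no steep edge between them. As $c$ runs from the last vertex of the earlier edge to the first vertex of the later one, $\gamma(c)$ has a constant value $a$ and $K_c$ is a constant set $S$. If $\gamma(e)=\gamma(e')$, then $N(e)=N(e')$ by \eqref{count}. Otherwise $\gamma(e)$ and $\gamma(e')$ are $\{a-1,a\}$ and $\{a,a+1\}$, in some order. A neighbor $b'$ of a point of $S$ lies in $S$ if and only if $\beta(b')=a$. So, by \eqref{count}, $N(e)+N(e')$ is the number of edges of $B$ with exactly one endpoint in $S$. Since $a$ is not an end of $A$, the set $S$ contains neither end of $B$, and this number is even. In both cases $N(e)\equiv N(e')\pmod 2$.

Moving outward from $e_0$, we find that $N(e)$ is odd for every steep edge $e$. Hence $K_c\neq\emptyset$ whenever $c$ lies on a steep edge. Every other vertex of $C$ is joined to such a vertex by flat edges, so $K_c\neq\emptyset$ for all $c\in C$.
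\end{proof}

\appendix
\section{}\label{app}

For completeness, we include the usual back-and-forth argument, which goes back in this setting to \cite{IS}.

\begin{proof}[Proof of Proposition \ref{ext}]
Let $X$ be a limit, and let $\phi$ and $\beta$ be as in (E). By (L1) there is an epimorphism $\chi\colon X\to B$, and by (L3) we have $\phi=\beta(\chi h)$ for some automorphism $h$. So (E) holds.

Conversely, let $X$ satisfy (L2) and (E), and let $Y$ be a limit of $\f$. Fix metrics on $X$ and $Y$. By (L2) for $X$ and (L1) for $Y$, there are $A_0\in\f$ and epimorphisms $\phi_0\colon X\to A_0$ and $\psi_0\colon Y\to A_0$. Suppose that $\phi_n\colon X\to A_n$ and $\psi_n\colon Y\to A_n$ have been chosen. If $n$ is even, use (L2) to write $\phi_n=\alpha_n\phi_{n+1}$, where $\phi_{n+1}$ is an epimorphism onto some $A_{n+1}\in\f$ with fibers of diameter less than $2^{-n}$. Then use (E) to find an epimorphism $\psi_{n+1}$ with $\psi_n=\alpha_n\psi_{n+1}$. If $n$ is odd, exchange the roles of $X$ and $Y$.

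Give $Z=\varprojlim(A_n,\alpha_n)$ the coordinatewise structure. The map $x\mapsto(\phi_n(x))_n$ is an epimorphism from $X$ onto $Z$ by compactness, and it is injective because the fibers shrink. The same holds for $Y$. Hence $X\cong Z\cong Y$.
\end{proof}

\end{document}
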